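# A short proof of the residue formula for geometric subsets, with a necessary correction

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a smooth complex projective variety of dimension $n$. Let $A_1,\dots,A_s$ be finite-dimensional local quotients of $\mathbb C[x_1,\dots,x_n]$ of total dimension $k$. The *geometric subset* $\mathrm{Hilb}^{A_1,\dots,A_s}(X)\subset\mathrm{Hilb}^k(X)$ is the closure of the locus of subschemes isomorphic to $\operatorname{Spec}(A_1\times\dots\times A_s)$.

Bérczi's main theorem [B2, Theorem 1.2] writes every tautological integral over this subset as a sum of iterated residues, indexed by the partitions of $[s]=\{1,\dots,s\}$. Each block $S$ of a partition contributes a rational kernel that does not depend on $X$.

**Previous results.** Rennemo [R], building on Li [Li], proved that these integrals are universal polynomials in Chern numbers. For $s=1$, the residue formula is due to Bérczi–Szenes [BS1] and Bérczi [B0] for curvilinear algebras, and to Kazarian [K] in general. The case $A_1=\dots=A_s=\mathbb C$ is the subject of [B1], following [BS2].

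The only argument I know for the general formula is that of [B2, §8]. It deforms the integrand using stable maps, applies a sieve on a "fully nested" Hilbert scheme, localises twice, and uses a residue vanishing theorem and a local model. It assumes that the tuple of algebras is "regular". Its last step is carried out only when the $A_a$ have equal dimension, and is conjectured otherwise [B2, §8.10].

**What is new.**

1. **A short proof of the formula with corrected kernels (Theorem 1).** It holds for every $X$, every tuple of algebras, every bundle and every Chern polynomial. The sum over partitions, the residue variables and the Segre factors are those of [B2]. The proof uses none of the tools just listed and no result of [B1, B2, BS2].
2. **The statement printed in [B2] is false (Theorem 2).** It fails for nine reduced points on a threefold, and no choice of numerical coefficients repairs it. So I do not prove the printed statement literally: its kernel has to be changed. Section 4 gives the exact comparison.

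The idea is to regard $X$ as a divisor in $X\times\mathbb P^1$. This inserts an Euler class $\prod_i(h_i+\ell_i)$ into the integral. Expanding this product gives the sum over partitions directly, with each block supported at a single point. Each block is then computed on Kazarian's tower of projective bundles, whose construction we include.

Triangular multiplication tables that need not be nilpotent also appear in Bérczi–Minddal [BM]. Enlarging the ambient dimension is used in [B0, BM] to remove restrictions on $n$. A shift of dimension by one also occurs in Rimányi's conjecture on residual polynomials, discussed in [BS2].

## 2. The formula

For nonempty $S\subset[s]$ put
$$\mathbf A_S=\prod_{a\in S}A_a,\qquad k_S=\dim\mathbf A_S,\qquad d=k_S-1.$$
On each maximal ideal $\mathfrak m_a\subset A_a$ fix a *natural filtration*. This is a finite filtration $\mathfrak m_a=N_{a,1}\supset N_{a,2}\supset\dots\supset0$ that is invariant under automorphisms and satisfies $N_{a,i}N_{a,j}\subset N_{a,i+j}$. The powers of $\mathfrak m_a$ are one choice.

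Filter $\mathbf A_S$ by ideals, shrinking one factor at a time:

- First replace each $A_a$ by $\mathfrak m_a$, in increasing order of $a$.
- Then run through the filtration of each $\mathfrak m_a$ down to zero, again in increasing order of $a$.

Let $N_S$ be the first proper ideal in this filtration. It has dimension $d$. Let $d_1,d_2,\dots$ be the dimensions of its successive quotients, and set $w(i)=b$ when $d_1+\dots+d_{b-1}<i\le d_1+\dots+d_b$.

Call a basis $e_1,\dots,e_d$ of $N_S$ *adapted* if each term of its filtration is spanned by a final segment of the basis. Then every final segment spans an ideal, so the multiplication table is triangular:
$$e_ie_j=\sum_{m\ge j}q_{ij}^m e_m\qquad(i\le j).$$
Let $W$ be the vector space of all such arrays $(q_{ij}^m)$, and give $q_{ij}^m$ the weight $z_m-z_i-z_j$. Let $Z_S\subset W$ be the closure of the set of tables of $N_S$ in adapted bases. It is an orbit closure of a parabolic group, hence irreducible. Write $\mathrm{eP}[Z_S]\in\mathbb Z[z_1,\dots,z_d]$ for its equivariant Poincaré dual (multidegree), and define
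$$
K_S(\mathbf z)=\frac{\prod_{i\ne j,\ w(i)\le w(j)}(z_j-z_i)}{\prod_b d_b!}\cdot
\frac{\mathrm{eP}[Z_S]}{\prod_{i\le j\le m}(z_m-z_i-z_j)}. \tag{1}
$$

We write $\operatorname{Res}$ for the coefficient of $(z_1\cdots z_d)^{-1}$ in the expansion on $|z_1|\ll\dots\ll|z_d|$. For $d=0$ it is the identity. Put $s_X(1/z)=\sum_i s_iz^{-i}$, where $\sum_i s_i=c(T_X)^{-1}$. If $F$ has Chern roots $\theta_j$, then $F(\mathbf z)$ denotes the formal bundle with roots $\theta_j$ and $\theta_j+z_i$ for $1\le i\le d$.

**Theorem 1.** *Let $F$ be a vector bundle on $X$, and let $\Phi$ be a Chern polynomial of degree $\dim\mathrm{Hilb}^{A_1,\dots,A_s}(X)$. Let $\nu$ be the number of permutations $\pi$ of $[s]$ with $A_{\pi(a)}\cong A_a$ for all $a$. Then*
$$
\nu\int_{\mathrm{Hilb}^{A_1,\dots,A_s}(X)}\Phi(F^{[k]})
=\sum_{\alpha}\int_{X^{|\alpha|}}\operatorname{Res}\left[\Phi\Big(\bigoplus_{S\in\alpha}F(\mathbf z^S)\Big)
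\prod_{S\in\alpha}K_S(\mathbf z^S)\prod_{i=1}^{k_S-1}\frac{s_X(1/z_i^S)}{(z_i^S)^n}\right]. \tag{2}
$$
*The sum is over the partitions $\alpha$ of $[s]$. Each block has its own variables and its own copy of $X$, and the residue is taken in each block.*

*Moreover, for every $S$,*
$$
\frac{\mathrm{eP}[Z_S]}{\prod_{i\le j\le m}(z_m-z_i-z_j)}
=\frac{P_S(\mathbf z)}{z_1\cdots z_{|S|-1}\prod_{i\le j<m}(z_m-z_i-z_j)}, \tag{3}
$$
*where $P_S$ is the equivariant dual, in the space of strictly triangular tables, of a cycle class supported on the nilpotent tables in $Z_S$.*

## 3. Proof of Theorem 1

We use the projective bundle formula, localised top Chern classes [F, §14.1], and the basic functoriality of equivariant Chow groups [EG].

### 3.1 Flags of ideals

For a smooth projective variety $M$, let $M^{(k)}$ be the projective scheme of chains of ideals
$$\mathcal O_M=I_0\supset I_1\supset\dots\supset I_k,\qquad \operatorname{length}(I_i/I_{i+1})=1.$$
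For $0\le i<k$, the quotients $I_i/I_{i+1}$ form a line bundle $L_i$ on $M^{(k)}$, and their supports define a morphism $x_i:M^{(k)}\to M$. Put $\ell_i=c_1(L_i)$, so $\ell_0=0$. We need three facts.

**(a)** For a bundle $E$ on $M$, the bundle $E^{[k]}$ has a filtration with quotients $x_i^*E\otimes L_i$.

**(b)** Multiplication $L_i\otimes L_i\to L_i$ is a section $\sigma_i$ of $L_i^\vee$, and
$$\sigma_i=0\iff x_i\in\{x_0,\dots,x_{i-1}\}.$$
Indeed, $I_i$ acts on $I_i/I_{i+1}$ by evaluation at $x_i$. This action is zero exactly when $x_i$ lies in the support of $\mathcal O_M/I_i$.

**(c)** Let $\mathrm{Alg}\subset W$ be the subscheme of associative tables, with $d=k-1$. The bases of $I_1/I_k$ adapted to the chain form a principal bundle $\widehat M^{(k)}\to M^{(k)}$ for a Borel subgroup $B\subset\mathrm{GL}_d$. The $B$-equivariant map
$$\widehat M^{(k)}\longrightarrow\mathrm{Alg}$$
recording the multiplication table is smooth of relative dimension $k\dim M$.

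Indeed, a point over the algebra $N$ is a closed embedding $\xi=\operatorname{Spec}(\mathbb C\oplus N)\to M$, and the same holds in families. Being a closed embedding is an open condition. Maps from affine schemes to the smooth variety $M$ extend over nilpotent thickenings, which proves smoothness. The relative tangent space is $H^0(\xi,T_M|_\xi)$, of dimension $k\dim M$.

By (c), $B$-equivariant cycle classes on $\mathrm{Alg}$ pull back to $M^{(k)}$. Under this pull-back $z_i$ becomes $\ell_i$, and the coordinate $q_{ii}^i$ becomes $\sigma_i$.

Let $H_S(M)\subset M^{(k_S)}$ be the subscheme where the table lies in $Z_S$, and write $H=H_{[s]}$. By (c), $H_S(M)$ is reduced and pure-dimensional. Since smooth maps are open, it is the closure of the locus of chains that refine the filtration of $\mathbf A_S$ under some isomorphism $\mathcal O_M/I_{k_S}\cong\mathbf A_S$.

Give the position $i$ the *label* $a$ if the step $I_i\supset I_{i+1}$ of such a chain shrinks the factor $A_a$. The first $|S|$ positions carry all the labels. Equality of points is a closed condition, so we have:

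**(d)** On $H_S(M)$, $x_i=x_j$ whenever $i$ and $j$ have the same label.

The general fibre of $H(X)\to\mathrm{Hilb}^{A_1,\dots,A_s}(X)$ consists of $\nu$ copies of a product of complete flag varieties. To see this, label the points of the subscheme in one of the $\nu$ admissible ways. The filtration is then determined, by naturality, and it remains to refine it. The class
$$\omega_S=\frac1{\prod_b d_b!}\prod_{i<j,\ w(i)=w(j)}(\ell_i-\ell_j)$$
restricts to the Euler class of the product of flag varieties divided by its Euler characteristic. It therefore has degree one on each copy, and
$$\nu\int_{\mathrm{Hilb}^{A_1,\dots,A_s}(X)}\Phi(F^{[k]})=\int_{H(X)}\omega_{[s]}\,\Phi(F^{[k]}). \tag{4}$$

### 3.2 The sum over partitions

Put $Y=X\times\mathbb P^1$ and pull $F$ back to $Y$. For $p\in\mathbb P^1$ let $X_p=X\times\{p\}$. The class $h_i=x_i^*[X_p]$ does not depend on $p$.

For a partition $\alpha$ of $[s]$ put $H_\alpha(Y)=\prod_{S\in\alpha}H_S(Y)$. Identify the positions in the factor $H_S(Y)$, in order, with those positions in $\{0,\dots,k-1\}$ whose label lies in $S$. Then $x_i$, $L_i$ and $\sigma_i$ are also defined on $H_\alpha(Y)$. Let $R(\alpha)$ be the set of first positions of the blocks.

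**Lemma A.** *For every polynomial $f$ in the $\ell_i$ and the Chern classes of the $x_i^*F$,*
$$\int_{H(X)}f=\sum_\alpha\int_{H_\alpha(Y)}f\prod_{i\in R(\alpha)}h_i\prod_{i\notin R(\alpha)}\ell_i .$$

*Proof.* The equation of $X_p$ gives a section of $\mathcal O(X_p)^{[k]}$ whose zero scheme on $H(Y)$ is $H(X)$. By (c), this scheme is reduced and has pure codimension $k$. So (a) gives
$$
\int_{H(X)}f=\int_{H(Y)}f\prod_{i=0}^{k-1}(h_i+\ell_i)
=\sum_{R\subset\{0,\dots,k-1\}}\int_{H(Y)}f\prod_{i\in R}h_i\prod_{i\notin R}\ell_i. \tag{5}
$$

Fix $R$ and choose *distinct* points $p_i\in\mathbb P^1$ for $i\in R$. The class multiplying $f$ is $(-1)^{k-|R|}$ times the top Chern class of
$$\bigoplus_{i\in R}x_i^*\mathcal O(X_{p_i})\oplus\bigoplus_{i\notin R}L_i^\vee .$$
This bundle has a section $\tau$ formed by the equations of the $X_{p_i}$ and by the $\sigma_i$. By (b), its zero set $V$ is given by the conditions
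$$x_i\in X_{p_i}\quad(i\in R),\qquad x_i\in\{x_0,\dots,x_{i-1}\}\quad(i\notin R).$$
On $V$ the points $x_i$ with $i\in R$ are distinct, and every other point equals an earlier one. By (d), the coincidences among the $x_i$ are therefore described by a partition $\alpha$ of $[s]$ with $R(\alpha)=R$.

For such an $\alpha$, let $U_\alpha\subset H(Y)$ be the open set where points belonging to different blocks are distinct. A point of $V$ lies in $U_\alpha$ exactly when its coincidence partition is $\alpha$, because both partitions have $|R|$ blocks. So $V$ is the disjoint union of the open and closed subsets $V\cap U_\alpha$.

Taking disjoint unions of subschemes identifies $U_\alpha$ with the open subset $U'_\alpha\subset H_\alpha(Y)$ defined by the same condition. This identification respects $x_i$, $L_i$ and $\sigma_i$.

The section $\tau$ is also defined on $H_\alpha(Y)$. At any of its zeros, each block is supported at one point, and these points lie on different divisors $X_{p_i}$. Hence all its zeros lie in $U'_\alpha$.

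A localised top Chern class depends only on a neighbourhood of the zero set. The contribution of $V\cap U_\alpha$ to (5) is therefore the stated integral over $H_\alpha(Y)$. ∎

### 3.3 Subschemes supported at one point

Let $W^0\subset W$ be the space of strictly triangular tables, those with $q_{ij}^j=0$ for all $i\le j$. Put $\mathrm{Alg}^0=\mathrm{Alg}\cap W^0$, and let $M_0^{(k)}\subset M^{(k)}$ be its preimage. On $M_0^{(k)}$ all the $x_i$ coincide with one map $x$.

For $\gamma\in A_*^B(\mathrm{Alg}^0)$, let $\gamma_M$ be its pull-back to $M_0^{(k)}$, and let $P_\gamma(\mathbf z)$ be its class in $A_*^B(W^0)=\mathbb Z[z_1,\dots,z_d]$. The next lemma is Kazarian's argument [K], carried out over a base.

**Lemma B.** *For every polynomial $g$, the following holds in $A_*(M)$:*
$$
x_*\big(g(\ell_1,\dots,\ell_d)\cap\gamma_M\big)=\operatorname{Res}\left[
\frac{g(\mathbf z)P_\gamma(\mathbf z)\prod_{i<j}(z_j-z_i)}{\prod_{i\le j<m}(z_m-z_i-z_j)}
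\prod_{i=1}^d\frac{s_M(1/z_i)}{z_i^{\dim M}}\right].
$$

*Proof.* The case $d=0$ is trivial. Otherwise, let $J$ be the bundle of algebras $\mathfrak m_x/\mathfrak m_x^k$ on $M$, and let $\Omega$ be the cotangent bundle. The scheme $M_0^{(k)}$ parametrises flagged rank $d$ quotient algebras $N$ of $J$ with strictly triangular multiplication.

The linear splittings of $J\to\Omega$ form a torsor over $M$ under a vector bundle. Pull-back to this torsor is an isomorphism on Chow groups and commutes with $x_*$. After this base change, $J=\bigoplus_{i=1}^d\operatorname{Sym}^i\Omega$ as an algebra. By Nakayama's lemma, a quotient as above is then a flagged bundle $N$ with a surjection
$$\psi_1+\psi_2:\Omega\oplus\operatorname{Sym}^2N\longrightarrow N,$$
where $\psi_2$ is strictly triangular and associative.

Let $\mathcal P$ parametrise the same data without associativity. We claim that $\mathcal P$ is a tower of projective bundles. Let $N^{(m)}$ be the rank $m$ quotient of $N$ given by the flag. By strict triangularity, its multiplication factors through $\operatorname{Sym}^2N^{(m-1)}$. Extending the data from $N^{(m-1)}$ to $N^{(m)}$ therefore amounts to choosing a line bundle quotient $L_m$ of the vector bundle
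$$E_m=\ker\big(\Omega\oplus\operatorname{Sym}^2N^{(m-1)}\to N^{(m-1)}\big).$$
This proves the claim.

Push-forward along the $m$-th step sends a polynomial $u(\ell_m)$ to the coefficient of $z_m^{-1}$ in $u(z_m)/\prod_\rho(z_m-\rho)$, expanded at infinity. Here $\rho$ runs over the Chern roots of $E_m$. By the Whitney formula,
$$
\frac1{\prod_\rho(z_m-\rho)}=\frac{\prod_{i<m}(z_m-\ell_i)}{\prod_{i\le j<m}(z_m-\ell_i-\ell_j)}\cdot\frac{s_M(1/z_m)}{z_m^{\dim M}},
$$
with all indices starting at $1$.

The adapted frame bundle of $\mathcal P$ is open in $W^0\times\operatorname{Hom}(\Omega,\mathbb C^d)$, so it is smooth over $W^0$. The preimage of $\mathrm{Alg}^0$ in $\mathcal P$ is the base change of $M_0^{(k)}$. Hence $\gamma_M$ pushes forward to $P_\gamma(\ell)\cap[\mathcal P]$. Pushing down the tower for $m=d,\dots,1$ gives the formula. ∎

### 3.4 Conclusion

The common zeros of $\sigma_1,\dots,\sigma_{|S|-1}$ on $Z_S$ lie in $W^0$. To see this, realise such a table by a chain of ideals on a projective space of large dimension. By (b), $x_0=\dots=x_{|S|-1}$. By (d), all the $x_i$ coincide. So $I_1$ annihilates every $L_i$, and the table is strictly triangular.

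Let $\gamma\in A_*^B(Z_S\cap W^0)$ be $(-1)^{|S|-1}$ times the localised top Chern class of $(\sigma_1,\dots,\sigma_{|S|-1})$. Its image in $A_*^B(Z_S)$ is $z_1\cdots z_{|S|-1}\cap[Z_S]$. Pushing this identity into $W$ proves (3), with $P_S=P_\gamma$. Pulling it back by (c) shows that $\gamma_Y$ represents $\ell_1\cdots\ell_{|S|-1}\cap[H_S(Y)]$.

Now apply Lemma A to the right side of (4). On $H_\alpha(Y)$, the class $\omega_{[s]}$ becomes $\prod_S\omega_S$, and by (a) the class of $F^{[k]}$ becomes that of $\bigoplus_SF^{[k_S]}$. The factor belonging to $S$ carries the class
$$\omega_S\,h_0\,\ell_1\cdots\ell_d\cap[H_S(Y)]=\omega_S\,h_0\,\ell_{|S|}\cdots\ell_d\cap\gamma_Y .$$
On the support of $\gamma_Y$, the Chern roots of $F^{[k_S]}$ are $\theta_j$ and $\theta_j+\ell_i$.

Apply Lemma B to each factor, with $M=Y$. By (1) and (3), the kernel obtained is
$$z_1\cdots z_d\,K_S(\mathbf z)\prod_{i=1}^d\frac{s_Y(1/z_i)}{z_i^{n+1}}
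=K_S(\mathbf z)\prod_{i=1}^d\frac{s_Y(1/z_i)}{z_i^{n}}.$$
The remaining factor $h_0$ restricts the integral from $Y$ to $X_p$, where $s_Y=s_X$. This is (2), and Theorem 1 is proved. ∎

## 4. Comparison with the printed statement

For $S=\{a\}$, the variety $Z_S$ is Kazarian's variety $Q(A_a)$ of tables isomorphic to $\mathfrak m_a$ as filtered algebras. It lies in the subspace where only the $q_{ij}^m$ with $w(i)+w(j)\le w(m)$ can be nonzero. The weights of the other coordinates cancel in (1). So for $s=1$ we recover [B2, Theorem 1.1], up to normalisation.

For general $S$, let $K_S^+$ be this one-point kernel for Bérczi's *sum algebra* $\sum_{a\in S}A_a$. The formula of [B2, Theorem 1.2] is (2) with
$$K_S\quad\text{replaced by}\quad K_S^+/\mathrm{eP}[S].$$
Here $\mathrm{eP}[S]$ is the equivariant dual of the locus of the sum algebra inside the geometric subset. I treat signs and missing constants such as $\nu$ as misprints. The same goes for the missing factor $\prod z_i^{-n}$, which is present in [B2, Corollary 1.3].

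In [B2, §8.4], a dual inside a singular variety is interpreted as a ratio of multidegrees. If we correspondingly *define* $\mathrm{eP}[S]$ to be the rational function $K_S^+/K_S$, then Theorem 1 is Bérczi's formula for all tuples, and the sum algebra cancels from it.

The printed theorem asserts more. It says that $\mathrm{eP}[S]$ is a polynomial, and that it equals $z_1\cdots z_{|S|-1}$ when the $A_a$ have equal dimension. I do not claim the first assertion, and Section 5 disproves the formula resulting from the second. By (3), the denominator $z_1\cdots z_{|S|-1}$ can in fact be kept for every tuple. The numerator must then account for all collisions of the points, and not only for the sum algebra.

**Example.** Let all $A_a=\mathbb C$. For $|S|=2$ we have $Z_S=W$, so $K_S=-1/z_1$. For $|S|=3$, the variety $Z_S$ is the quadric $q_{11}^1q_{12}^2+q_{11}^2q_{22}^2=(q_{12}^2)^2$, of weight $-2z_1$. Hence
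$$K_S=\frac{2(z_2-z_1)}{z_1z_2(z_2-2z_1)}.$$
Take the top Segre class for a line bundle $L$ on a surface. The one-block terms for two and three points are
$$-10L^2-5LK_X-K_X^2+c_2,\qquad 224L^2+192LK_X+56K_X^2-40c_2.$$
These agree with the known formulas [Le].

## 5. The printed kernel is wrong for nine points

This section is not needed for Theorem 1. Throughout it, all $A_a=\mathbb C$. The geometric subset is then the main component $\mathrm{GHilb}^k(X)$, and the sum algebras are $\mathbb C[u]/u^j$.

### 5.1 The two formulas as integrals over cycles

Let $\Lambda_j\subset\mathrm{GHilb}^j(Y)$ be the locus of schemes supported at a single point of $X_p$. It fibres over $X$, and the fibre is the smoothable part of the punctual Hilbert scheme $\mathrm{Hilb}_0^j(\mathbb C^{n+1})$. The curvilinear schemes form an irreducible open subset of $\Lambda_j$ of dimension $nj$. Call its closure $\Gamma_j$.

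Let $C_j$ be the push-forward of $h_0\ell_1\cdots\ell_{j-1}\cap[H_{[j]}(Y)]$ to $\mathrm{Hilb}^j(Y)$. Write $\Phi_\alpha=\Phi(\bigoplus_{S\in\alpha}F^{[|S|]})$. Lemma A says that
$$k!\int_{\mathrm{GHilb}^k(X)}\Phi(F^{[k]})=\sum_\alpha\int_{\prod_{S\in\alpha}C_{|S|}}\Phi_\alpha . \tag{6}$$

Now apply Lemma B with $M=Y$ and $\gamma=[Q(\mathbb C[u]/u^j)]$. It shows that the $\alpha$-term of the printed formula [B2, Corollary 1.3], with its denominators $z_i^{n+1}$, is up to sign
$$\int_{\prod_{S\in\alpha}\Gamma_{|S|}}\Phi_\alpha . \tag{7}$$

**Lemma C.** *If $\dim\Lambda_j=nj$, then*
$$C_j=(-1)^{j-1}\big((j-1)!\,[\Gamma_j]+\Theta_j\big),$$
*where $\Theta_j$ is a combination of all the other components of $\Lambda_j$ with strictly positive coefficients.*

*Proof.* Let $G\subset\mathrm{Hilb}^j(Y)\times Y^j$ be the closure of the locus of ordered reduced schemes. The map $H_{[j]}(Y)\to G$ is birational. Let $N$ be the bundle on $G$ whose fibre consists of the functions on the scheme that vanish at $x_0$. Then $c_{j-1}(N)$ pulls back to $\ell_1\cdots\ell_{j-1}$.

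The section $f\mapsto\sum_i f(x_i)$ of $N^\vee$ vanishes exactly when all the $x_i$ coincide, as one sees by testing it on idempotents. Together with the condition $x_0\in X_p$, it gives a section of a rank $j$ bundle whose zero set maps bijectively onto $\Lambda_j$. By hypothesis, this zero set has codimension $j$. So each of its components occurs in the top Chern class with positive multiplicity [F, Proposition 14.1].

Near a curvilinear scheme, choose local coordinates $u,v_1,\dots,v_n$ on $Y$ in which the scheme lies on a graph over the $u$-axis. There $G$ is smooth. Coordinates on it are the $u_i=u(x_i)$ and the coefficients of $n$ polynomials in $u$ of degree less than $j$. In the frame $(u-u_0)^b$, $1\le b<j$, the section of $N^\vee$ consists of the power sums $\sum_i(u_i-u_0)^b$. Its multiplicity is $(j-1)!$ by Bézout's theorem. ∎

We use three known results:

- $\mathrm{Hilb}_0^j(\mathbb C^2)$ is the closure of its curvilinear locus for all $j$ [Br].
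- The same holds for $\mathrm{Hilb}_0^j(\mathbb C^3)$ when $j\le11$ [JK, Theorem 1.3].
- Every local algebra with Hilbert function $(1,4,4)$ is smoothable [GKS, Proposition 4.2].

By the first two results and Lemma C, the printed formula for $\mathrm{GHilb}^k$ is correct on curves, and on surfaces for $k\le11$, once (7) is given the coefficient $\frac1{k!}\prod_{S\in\alpha}(-1)^{|S|-1}(|S|-1)!$. The third result leads to the counterexample.

### 5.2 A dimension count

**Lemma D.** $\dim\mathrm{Hilb}_0^9(\mathbb C^4)=24$.

*Proof.* By [JK], a scheme of embedding dimension at most $3$ lies in the curvilinear component, which has dimension $24$.

A scheme of embedding dimension $4$ is determined by its Macaulay inverse system. This is a $9$-dimensional space of polynomials in four variables that is closed under differentiation and contains all polynomials of degree at most $1$. The Hilbert function counts its leading forms in each degree. Let $U$ be the space of quadratic forms it contains. Below, $f_i$ denotes a form of degree $i$. Macaulay's bound leaves five Hilbert functions.

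*Case $(1,4,4)$.* The system is determined by $U\in\mathrm{Gr}(4,10)$. This gives $24$ parameters.

*Case $(1,4,3,1)$.* The system is determined by $U$ and an element $f_3+f_2$, with $f_2$ taken modulo $U$ ($7$ parameters). If $f_3$ has $1$, $2$ or $3$ essential variables, then up to scale it has $3$, $7$ or $12$ parameters. The space $U$ contains the derivatives of $f_3$, so it has $14$, $7$ or $0$ parameters respectively. The total is at most $24$.

*Case $(1,4,2,2)$.* The pencil of leading cubics contains a form that is not a cube. This form has two essential variables and its derivatives span $U$. Hence the whole pencil involves only these two variables. The choice of variables, the pencil and the two quadratic tails give at most $4+4+2\cdot8=24$ parameters.

*Case $(1,4,2,1,1)$.* In suitable coordinates $u,v_1,v_2,v_3$, the system is determined by $U\ni u^2$ and $f=u^4+f_3+f_2$. Subtracting a multiple of $\partial_uf$ removes the $u^3$ term. Then $f_3$ is determined by the triple $(\partial_{v_i}f_3)\in U^3$. Not every triple occurs: if $q\in U$ has, say, $\partial_{v_1}q\ne0$, then $(0,q,0)$ violates the equality of mixed partials. So $f_3$ has at most $5$ parameters. The choices of $u$, $U$, $f_3$ and $f_2$ give at most $3+8+5+8=24$.

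*Case $(1,4,1,1,1,1)$.* The system is determined by $f=u^5+f_4+f_3+f_2$, which we may take without $u^4$, $u^3$ or $u^2$ terms. Modulo degree at most $1$, each $\partial_{v_i}f$ is a combination of $\partial_u^2f$ and $\partial_u^3f$. The six coefficients determine $f_4$ and then $f_3$. The total is at most $3+6+9=18$. ∎

### 5.3 The counterexample

**Theorem 2.** *Let $X$ be an abelian threefold. There are no numbers $b_\alpha$, indexed by the partitions of $[9]$, such that*
$$9!\int_{\mathrm{GHilb}^9(X)}\Phi(F^{[9]})=\sum_\alpha b_\alpha\int_{\prod_{S\in\alpha}\Gamma_{|S|}}\Phi_\alpha \tag{8}$$
*for all rank three bundles $F$ and all $\Phi$ of degree $27$. Hence the printed formula of [B2, Theorem 1.2 and Corollary 1.3], which in this case is also the main formula of [B1], fails under every numerical normalisation.*

*Proof.* By Lemma D, $\dim\Lambda_9=27$, so Lemma C applies. The schemes with Hilbert function $(1,4,4)$ are smoothable and not curvilinear. They form an irreducible subset of $\Lambda_9$ of dimension $3+24=27$. Hence
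$$C_9=8!\,[\Gamma_9]+\Theta_9,$$
where $\Theta_9$ is effective and nonzero. Its support contains no curvilinear scheme, because the curvilinear locus is open and irreducible.

Suppose (8) holds. Replace $F$ by its pull-back under multiplication by $m$ on $X$. Since $T_X$ is trivial, Lemma B expresses each term of (6) or (8) with $t$ blocks as an integral over $X^t$ of a fixed polynomial in the Chern classes of $F$. Such a term is therefore multiplied by $m^{6t}$. Let $b$ be the coefficient of the one-block partition in (8). Comparing coefficients of $m^6$ gives
$$(b-8!)\int_{\Gamma_9}\Phi(F^{[9]})=\int_{\Theta_9}\Phi(F^{[9]}) \tag{9}$$
for all $F$ and $\Phi$. Take $F=L^{\oplus3}$ with $L$ sufficiently ample.

First let $\Phi=c_{27}$. A general section of $F$ has a nonempty finite set of simple zeros on $X$. The induced section of $F^{[9]}$ vanishes at a scheme in $\Lambda_9$ exactly when that scheme lies in $\{x\}\times\mathbb P^1$ for one of these zeros $x$. There is one such scheme for each $x$, and it is curvilinear. So the integral over $\Gamma_9$ is positive and the integral over $\Theta_9$ is zero. By (9), $b=8!$.

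Now let $\Phi=c_1^{27}$. For large $e$, the line bundle $\det(L\boxtimes\mathcal O(e))^{[9]}$ is ample on $\mathrm{Hilb}^9(Y)$, by Grothendieck's embedding into a Grassmannian. It restricts to $\det L^{[9]}$ on $\Lambda_9$, since $\mathcal O(e)$ is trivial near $p$. So $c_1(F^{[9]})$ is ample on $\Lambda_9$, and the right side of (9) is positive. The left side is zero, which is a contradiction. ∎
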